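\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\tg}{\tilde g}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Relativistic fluids with a Lipschitz sound speed]
{Local existence for self-gravitating relativistic fluids with a Lipschitz sound speed}
\author{Claude}
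\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the asymptotically flat Einstein--Euler system with $p=K\epsilon^\gamma$ and a density which may vanish. Brauer and Karp proved local existence when the sound speed has $s+1$ derivatives in $L^2$, with $\frac32<s<\frac2{\gamma-1}+\frac12$. We prove existence and uniqueness for all $\gamma>1$ and $s>\frac32$ in a much larger class, in which the sound speed and the velocity are merely Lipschitz across an arbitrary compact subset of the vacuum. The metric keeps its $H^{s+1}$ regularity.

The Lipschitz condition is the exact threshold. For every $\gamma>1$, a compactly supported profile is comparable to the initial sound speed of a solution with Lipschitz metric and velocity, freely falling in the vacuum, if and only if it is comparable to a Lipschitz function. Moreover, all smooth data with compactly supported density have such a solution if and only if $\gamma\ge2$.
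\end{abstract}

\maketitle

\section{Introduction}

We study the initial value problem for a gaseous body in general relativity. The unknowns are a Lorentzian metric $g$, a unit timelike vector field $u$ and an energy density $\epsilon\ge0$. They satisfy
\begin{equation}\label{EE}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=8\pi T_{\mu\nu},\qquad \nabla_\mu T^{\mu\nu}=0,\qquad
T^{\mu\nu}=(\epsilon+p)u^\mu u^\nu+pg^{\mu\nu},
\end{equation}
where $p=K\epsilon^\gamma$, $K>0$ and $\gamma>1$. The Euler equations degenerate in the vacuum. The usual remedy, due to Makino \cite{Mak}, is to work with
\[
w=\epsilon^{1/\beta},\qquad \beta=\frac2{\gamma-1},
\]
which is proportional to the sound speed $\sigma=\sqrt{K\gamma}\,w$.

Rendall \cite{Re} used this idea to construct smooth solutions of \eqref{EE}, and Oliynyk \cite{Ol} worked in weighted Sobolev spaces of integer order. For a fixed flat metric see LeFloch and Ukai \cite{LU}. The most general result of this type that we know is the theorem of Brauer and Karp \cite[Theorem 2.3]{BK}. It gives solutions for which $g$, $u$ and $w$ lie in weighted $H^{s+1}$ spaces, provided that
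\begin{equation}\label{BKrange}
\tfrac32<s<\beta+\tfrac12 .
\end{equation}
The upper bound is not needed if $\beta$ is an integer. The lower bound is the one of Hughes, Kato and Marsden \cite{HKM} for the vacuum equations. The constraints are treated in \cite{BK2}.

The hypothesis $w\in H^{s+1}$ is restrictive. If $w$ behaves like $d^a$, where $d$ is the distance to the surface of the body, it requires $a>2$. It also excludes smooth densities: for $\gamma=2$ it fails at every nondegenerate zero of $\epsilon$. The non-relativistic theory suggests that the true threshold is $a=1$. Liu and Yang \cite{LY} constructed one-dimensional flows with $a\ge1$, and this is regarded as the range in which the front is not accelerated by the pressure; see Jang and Masmoudi \cite[\S1.1]{JM}, Serre \cite{Se}, and Ifrim and Tataru \cite{IT}.

We establish this threshold for the Einstein--Euler system, without symmetry and without any regularity of the vacuum set. We measure the Sobolev regularity of the fluid on balls of a variable radius $\rho(x)\gtrsim w(x)$, which may shrink to zero. Theorem \ref{main} gives existence and uniqueness in these spaces. The data of \cite{BK} on $\R^3$ correspond to $\rho\simeq1+|x|$. Theorem \ref{nec} shows, in any gauge, that $w$ must be comparable to a Lipschitz function, and Theorem \ref{char} shows that every such profile occurs.

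As in \cite{Re,Ol,BK}, the velocity is defined everywhere and is geodesic in the vacuum. The physical vacuum $a=\frac12$, which includes static stars of finite radius, is a different, free boundary problem, and we do not treat it. For that problem see \cite{JM,IT,DIT,Mak2}.

The main difficulty is the coupling. Sound needs a time of order one to cross a ball of radius $\rho$, so the fluid can be estimated ball by ball. Gravitational waves cross the same ball almost at once. In addition, the source of the Einstein equations is only in $H^{s-1}$, and the Christoffel symbols in the Euler equations are only in $H^s$. Each is one derivative short of what an energy estimate requires. We recover the first derivative because $u$ is timelike, and the second because sound is slower than light.

Several of the tools have a history. The two corrections are normal forms in the spirit of Shatah \cite{Sh} and of Taylor's decoupling of systems \cite{Ta}. Gaining a derivative by differentiating along the flow goes back to Choquet-Bruhat; see \cite{CB,CF}. A separate equation for the density is used in \cite{Ga,BK}. Our comparison of two densities in $H^{-1}$ is related to Loeper's argument \cite{Lo}. The spaces are modelled on those of Triebel \cite{Tr}.

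Section \ref{s:results} states the results. Section \ref{s:hyp} writes the equations in hyperbolic form, and Section \ref{s:spaces} treats the function spaces. The energy estimates are in Section \ref{s:energy}, and the solution is constructed in Section \ref{s:approx}. Section \ref{s:rough} extends the construction to rougher densities. Section \ref{s:proofs} completes the proofs, and the Appendix collects the commutator estimates.

\section{The main results}\label{s:results}

We work on $[0,T]\times\R^3$. Greek indices run from $0$ to $3$ and Latin ones from $1$ to $3$. We write $\pa=(\pa_t,\pa_x)$, $\jb x=(1+|x|^2)^{1/2}$, $\Lambda=(1-\Delta)^{1/2}$ and $B_r=B(0,r)$. The Minkowski metric is $\eta$. Throughout, $s>\frac32$ and $\delta\ge-\frac32$.

Let $\sum_{j\ge0}\psi_j=1$ be a smooth dyadic partition of unity, with $\jb x\simeq2^j$ on $\supp\psi_j$. The weighted spaces of \cite{Tr,BK} have the norms
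\[
\|f\|_{H_{s,\delta}}^2=\sum_j2^{(2\delta+3)j}\|(\psi_jf)(2^j\cdot)\|_{H^s}^2 .
\]

\begin{defn}
A \emph{scale} is a function $\rho:\R^3\to[0,\infty)$ with Lipschitz constant at most $\frac1{10}$ such that $L^{-1}|x|-L\le\rho(x)\le L\jb x$ for some $L$. The ball $B(x,\rho(x))$ is the \emph{cell} at $x$. We set
\[
[f]_\rho(x)=\|f(x+\rho(x)\,\cdot)\|_{H^s(B_1)}\quad\text{if }\rho(x)>0,
\]
and $[f]_\rho(x)=0$ otherwise. The spaces $X_\rho$ and $Y_\rho$ are defined by the norms
\begin{align*}
\|f\|_{X_\rho}&=\|f\|_{L^\infty}+\sup[f]_\rho+\|\jb x^{\delta+1}[f]_\rho\|_{L^2},\\
\|f\|_{Y_\rho}&=\|f\|_{X_\rho}+\|\rho^{1-s}[f]_\rho\|_{L^2(\{0<\rho<1\})}.
\end{align*}
\end{defn}

Any compact set is the zero set of a scale. For $\rho_*=\jb x/20$ both spaces equal $H_{s,\delta+1}$. Comparable scales give the same spaces (Proposition \ref{basic}). We therefore always normalize the initial scale to have Lipschitz constant at most $\frac1{20}$.

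Put
\[
v^a=u^a/u^0,\qquad D_t=\pa_t+v^a\pa_a,\qquad W=(w,v),\qquad U=(g,W).
\]
Thus $u$ is the unit vector in the direction of $D_t$. Let $\cO$ be the open set of states $U$ such that $g^{00}<0$, $(g^{ab})$ is positive definite, $D_t$ is timelike and $\sigma^2<1$. We denote the flow of $v$ by $\zeta_t$, and we set $\rho_t=\rho\circ\zeta_t^{-1}$.

Let $\Gamma^\lambda=g^{\mu\nu}\Gamma^\lambda_{\mu\nu}$. There is an expression $H(g,\pa g)$, quadratic in $\pa g$, such that
\begin{equation}\label{ricci}
2R_{\mu\nu}=-g^{\lambda\lambda'}\pa_\lambda\pa_{\lambda'}g_{\mu\nu}+H_{\mu\nu}
+g_{\mu\lambda}\pa_\nu\Gamma^\lambda+g_{\nu\lambda}\pa_\mu\Gamma^\lambda .
\end{equation}
The \emph{reduced system} consists of the Einstein equations in the harmonic gauge $\Gamma^\lambda=0$ and of the Euler equations in Makino's form:
\begin{gather}
g^{\lambda\lambda'}\pa_\lambda\pa_{\lambda'}g_{\mu\nu}=H_{\mu\nu}
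-8\pi w^\beta\big((1-Kw^2)g_{\mu\nu}+2(1+Kw^2)u_\mu u_\nu\big),\label{redE}\\
\kappa\,u^\mu\pa_\mu w+\sigma\nabla_\mu u^\mu=0,\qquad
u^\mu\nabla_\mu u^\nu+\kappa\sigma P^{\mu\nu}\pa_\mu w=0 .\label{redF}
\end{gather}
Here $P^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$ and $\kappa=\beta\sqrt{K\gamma}/(1+Kw^2)$. A \emph{Lipschitz solution} of the reduced system is a Lipschitz map $U$ from $[0,T]\times\R^3$ to a compact subset of $\cO$, with $w\ge0$, which satisfies these equations in the sense of distributions. Its data are $U_0=(g_0,w_0,v_0)=U(0)$ and $g_1=\pa_tg(0)$.

\begin{thm}[Main result]\label{main}
Let $\gamma>1$, $s>\frac32$, $\delta\ge-\frac32$, and let $\rho$ be a scale. Assume that $U_0$ takes values in a compact subset of $\cO$ and that
\begin{gather}
g_0-\eta\in H_{s+1,\delta},\qquad g_1\in H_{s,\delta+1},\label{H1}\\
0\le w_0\le C\rho,\qquad \jb x^\delta W_0\in L^2,\qquad \pa_xW_0\in X_\rho,\label{H2}\\
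\epsilon_0=w_0^\beta\in Y_\rho .\label{H3}
\end{gather}
Then for some $T>0$ the reduced system has exactly one Lipschitz solution with these data. It satisfies
\[
g-\eta\in C([0,T],H_{s+1,\delta}),\qquad \pa_tg\in C([0,T],H_{s,\delta+1}),
\]
and \eqref{H2}, \eqref{H3} hold at time $t$ with the scale $\rho_t$, uniformly in $t$. On the open set $\{\rho_t>0\}$, $\pa W$ is continuous in time with values in $H^s_{\rm loc}$. If $\rho$ has no zeros, then $W\in C([0,T],H_{s+1,\delta})$ and $\pa_tW\in C([0,T],H_{s,\delta+1})$.
\end{thm}

\begin{rem}[Comparison with \cite{BK}]
For $\rho=\rho_*$ the hypotheses on the fluid are $W_0\in H_{s+1,\delta}$, $w_0\ge0$ and $w_0^\beta\in H_{s,\delta+1}$. Under \eqref{BKrange} the last one follows from $w_0\in H_{s+1,\delta+1}$, by the estimate of fractional powers in \cite[\S4]{BK}. So all data on $\R^3$ admitted in \cite{BK} are covered. We do not discuss other initial manifolds.

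In \cite{BK} the fluid variables are stated to keep the weight $\delta+1$. This cannot hold for all data. If $v_0=0$, the gauge of \cite{BK} and $g(u,u)=-1$ show that $\pa_tu^0(0)$ is the mean curvature of the initial slice, which need not lie in $H_{s,\delta+2}$. For this reason we use the weight $\delta$ in both the hypothesis and the conclusion.
\end{rem}

\begin{defn}\label{dev}
A \emph{Lipschitz development} on $[0,T]\times\Omega$, with $\Omega\subset\R^3$ open, is a distributional solution of \eqref{EE} with spacelike time slices such that $g$ and $u$ are Lipschitz, $\epsilon\ge0$ is continuous, and $\nabla_uu=0$ almost everywhere on $\{\epsilon=0\}$.
\end{defn}

This definition imposes no gauge and no regularity of $w$ beyond continuity. The last condition is what \eqref{redF} says in the vacuum. It is void if the vacuum has measure zero.

\begin{cor}\label{einstein}
If the data of Theorem \ref{main} satisfy the constraint equations and $\Gamma^\lambda=0$ at $t=0$, then the solution is a Lipschitz development.
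\end{cor}

\begin{thm}[A necessary condition]\label{nec}
For any Lipschitz development on $[0,T]\times\Omega$, each point of $\Omega$ has a neighbourhood in which
\begin{equation}\label{harnack}
w_0(x)\le C\big(w_0(y)+|x-y|\big).
\end{equation}
\end{thm}

We call two nonnegative functions \emph{comparable} if each is bounded by a constant times the other.

\begin{thm}[The admissible profiles]\label{char}
Let $\gamma>1$, and let $w_*\ge0$ be continuous with compact support. There is a Lipschitz development on some $[0,T]\times\R^3$ with $w_0$ comparable to $w_*$ if and only if $w_*$ is comparable to a Lipschitz function. In that case the development can be chosen asymptotically flat.
\end{thm}

In particular every bounded open set is the initial shape of a body whose sound speed is comparable to the distance to the surface.

\begin{cor}[Smooth densities]\label{smooth}\quad
\begin{enumerate}
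\item[(a)] Let $\gamma\ge2$ and $\frac32<s\le3$. If $0\le\epsilon_0\in C^4_0(\R^3)$ and $v_0\in H_{s+1,\delta}$, then \eqref{H2} and \eqref{H3} hold for some scale. For $s=3$ the metric given by Theorem \ref{main} is $C^2$.
\item[(b)] Let $1<\gamma<2$. There are smooth asymptotically flat solutions of the constraints, with $0\le\epsilon_0\in C_0^\infty$, which have no Lipschitz development near the origin. This remains true if the last condition of Definition \ref{dev} is dropped.
\end{enumerate}
\end{cor}

\begin{rem}[Power laws]
Let $\Omega\Subset B_R$ be smooth. Let $d$ be a smooth defining function, positive in $\Omega$ and extended by zero, and let $w_0=d^a$ and $v_0\in H_{s+1,\delta}$. If $a<1$, Theorem \ref{nec} excludes a Lipschitz development. If $a\ge1$, take $\rho=c(d+(|x|-R)_+)$. Then $[\pa_xw_0]_\rho\lesssim d^{a-1}$ and $[\epsilon_0]_\rho\lesssim d^{a\beta}$ in $\Omega$. So Theorem \ref{main} applies for every $\gamma>1$ and
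\[
\tfrac32<s<a\beta+\tfrac32 .
\]
This upper bound is optimal for solutions of the constraints. Indeed, by \eqref{H1} and the Hamiltonian constraint a function comparable to $d^{a\beta}$ lies in $H^{s-1}$, and Hardy's inequality gives $d^{a\beta+1-s}\in L^2(\Omega)$.
\end{rem}

\section{The symmetric hyperbolic system}\label{s:hyp}

\subsection{The fluid}
The vectors $e_a=\pa u/\pa v^a$ form a basis of $u^\perp$, and $\nabla_\mu u-e_a\pa_\mu v^a$ is linear in $\pa g$. Multiply the first equation of \eqref{redF} by $\kappa$ and pair the second with $e_a$. We obtain a system with principal part $\mathsf A^\mu(U)\pa_\mu W$ and a right-hand side linear in $\pa g$. The matrix $\xi_\mu\mathsf A^\mu$ is symmetric, with quadratic form
\[
(z,y)\mapsto \xi(u)\big(\kappa^2z^2+|y^ae_a|_g^2\big)+2\kappa\sigma z\,\xi(y^ae_a).
\]
If $\xi\neq0$ is causal, then $|\xi(y^ae_a)|\le|\xi(u)|\,|y^ae_a|_g$. Since $\sigma^2<1$, the form is then definite. In particular $\mathsf A^0>0$, and \eqref{redF} is equivalent to
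\begin{equation}\label{F}
\cL W:=\pa_tW+A^a(U)\pa_aW=b^\mu(U)\pa_\mu g,\qquad A^a=v^aI+w\tilde A^a(U).
\end{equation}
All coefficients are smooth on $\cO$, $\mathsf A^0$ is a symmetrizer, and
\begin{equation}\label{nonres}
\xi_0I+\xi_aA^a\ \text{ is invertible for every null covector }\xi\ne0 .
\end{equation}
For a Lipschitz solution, \eqref{redF} also gives $|D_tw|\le Cw$.

\subsection{The coupled system}
Let $n=J(U)w^\beta$, where
\[
J=\sqrt{-\det g}\;u^0(1+Kw^2)^{-1/(\gamma-1)} .
\]
Where $w>0$, the first equation of \eqref{redF} is the conservation law
\begin{equation}\label{C}
\cD n:=\pa_tn+\pa_a(v^an)=0 .
\end{equation}
For a Lipschitz solution it holds everywhere. To see this, multiply $n$ by a cutoff function of $w/\lambda$ vanishing near zero, use $|D_tw|\le Cw$, and let $\lambda\to0$. The same cutoff gives $\nabla_\mu T^{\mu\nu}=0$, because $p=Kw^{\beta+2}$ is Lipschitz. Note that $\cD(an)=nD_ta$ for Lipschitz $a$.

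With $\tg^{\mu\nu}=g^{\mu\nu}/g^{00}$, equation \eqref{redE} takes the form
\begin{equation}\label{E}
\Box g:=\tg^{\mu\nu}\pa_\mu\pa_\nu g=Q(g,\pa g)+nf(U),
\end{equation}
where $f$ is smooth and $Q$ is quadratic in $\pa g$. For $\Psi=\pa g$ this reads $\cM\Psi=(Q+nf,0)$, where
\[
(\cM\Psi)_0=\pa_t\Psi_0+2\tg^{0a}\pa_a\Psi_0+\tg^{ab}\pa_a\Psi_b,\qquad
(\cM\Psi)_b=\pa_t\Psi_b-\pa_b\Psi_0 .
\]
The operator $\cM$ has the symmetrizer $\operatorname{diag}(1,-\tg^{ab})$. In the estimates we regard \eqref{F}, \eqref{C}, \eqref{E} as a system for the independent unknowns $U$ and $n$.

\section{The spaces $X_\rho$, $Y_\rho$ and their properties}\label{s:spaces}

Define $[f]^*_\rho$ like $[f]_\rho$, with $B_4$ in place of $B_1$. We omit the index $\rho$ when it is clear. In this section constants depend on $\rho$ only through $L$. On $B(x,5\rho(x))$ we have $\frac12\rho(x)\le\rho\le\frac32\rho(x)$ and $\jb\cdot\simeq\jb x$.

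Since $H^s(B_1)$ is an algebra, $[f_1f_2]\lesssim[f_1][f_2]$. If $\phi$ is smooth, then $[\phi(U)]$ is bounded in terms of $[U]$. We also use the elementary bound
\begin{equation}\label{poinc}
[f](x)\lesssim|f(x)|+\rho(x)[\pa_xf](x)
\end{equation}
and its analogue for $[\,\cdot\,]^*$.

\begin{prop}\label{basic}\quad
\begin{enumerate}
\item[(a)] If $r=\rho(x)>0$, then $[f]^*(x)^2\lesssim r^{-3}\int_{B(x,5r)}[f]^2$. Hence replacing $[f]$ by $[f]^*$ gives equivalent norms on $X_\rho$ and $Y_\rho$.
\item[(b)] $(1+\rho)[f]^*\lesssim\|f\|_{X_\rho}$.
\item[(c)] Comparable scales give equivalent norms, and $H_{s,\delta+1}=X_{\rho_*}\subset X_\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Cover the closure of $B(x,4r)$ by a fixed number of balls of radius $r/4$ centred in it. Each of them lies in the cell at any of its points $z$. So the rescaled $H^s$ norm of $f$ on it is $\lesssim[f](z)$. Average over $z$ and sum over the balls. The equivalence of norms follows by Fubini's theorem.

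(b) Only $\rho(x)\ge1$ needs attention. Then $\rho(x)\simeq\jb x$, so (a) gives $[f]^*(x)\lesssim\jb x^{-\delta-5/2}\|\jb\cdot^{\delta+1}[f]\|_{L^2}$, and $\delta+\frac52\ge1$.

(c) For $0<\lambda\le1$ we have $\|f(\lambda\cdot)\|_{H^s(B_1)}\lesssim\|f\|_{L^\infty}+\lambda^{s-3/2}\|f\|_{\dot H^s}\lesssim\|f\|_{H^s}$. Thus $[f]_\rho\lesssim[f]_{\rho'}$ if $\rho\le\rho'$. Together with $[f]_\rho\lesssim[f]^*_{\rho/2}$ and (a), this gives the equivalence and the inclusion. The identity $X_{\rho_*}=H_{s,\delta+1}$ follows by covering dyadic annuli with cells, as in (a) and (b).
\end{proof}

We shall use a Whitney partition of unity $\{\varphi_i\}$ on $\{\rho>0\}$; see \cite[Ch.~VI]{St}. Here $\varphi_i\in C_0^\infty(B(x_i,\frac34r_i))$ with $r_i=\rho(x_i)$, we have $|\pa^k\varphi_i|\lesssim r_i^{-k}$, and the balls $B(x_i,5r_i)$ have bounded overlap.

\begin{prop}\label{embed}
If $f$ is supported in a fixed ball and vanishes where $\rho=0$, then
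\[
\|f\|_{H^{s-1}}\lesssim\|\rho^{1-s}[f]\|_{L^2(\{\rho>0\})} .
\]
The $H^{s-1}$ norm of $\sum_{r_i<\lambda}\varphi_if$ satisfies the same bound with the integral restricted to $\{0<\rho<2\lambda\}$.
\end{prop}

\begin{proof}
Only indices with $r_i\lesssim1$ occur. For these and for $m\ge0$,
\[
\Big\|\sum_i\varphi_i\,f_i\Big(\frac{\cdot-x_i}{r_i}\Big)\Big\|_{H^m}^2\lesssim\sum_ir_i^{3-2m}\|f_i\|_{H^m}^2 .
\]
This follows from bounded overlap if $m$ is an integer, and by interpolation in general. Take $m=s-1$, let $f_i$ be an extension of $f(x_i+r_i\cdot)|_{B_1}$, and use Proposition \ref{basic}(a).
\end{proof}

Fix $\alpha=\min(\beta,\frac12)$ and put
\[
|f|_\rho=\|f\|_{L^\infty}+\sup[f]+\sup_{x\ne z}\frac{|f(z)-f(x)|}{(\rho(x)+|z-x|)^\alpha}.
\]
This is an algebra norm. Its last term is finite if $f$ is bounded and either $f\in C^{1/2}$ or $|f|\lesssim\rho^\beta$.

\begin{prop}\label{sing}
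Let $R$ be a Fourier multiplier whose symbol is homogeneous of degree zero and smooth on the sphere. Let $B$ be a fixed ball and $\supp f\subset B$. Then on $B$
\[
[Rf]\lesssim|f|_\rho,\qquad
\big[\,aR\pa_bf-R(a\pa_bf)\big]\lesssim\|\pa_xa\|_{X_\rho}|f|_\rho .
\]
\end{prop}

\begin{proof}
Normalize the norms on the right to one, and fix $x\in B$ with $r=\rho(x)>0$. We may assume $a(x)=0$. Let $\chi\in C_0^\infty$ equal one on a fixed, much larger ball, and let $\vartheta\in C_0^\infty(B_3)$ equal one on $B_2$. Write
\[
f=f(x)\chi+f_1+f_2,\qquad f_1=\vartheta\Big(\frac{\cdot-x}r\Big)(f-f(x)).
\]
The first term is harmless, because $R\chi$ is smooth and $\pa\chi$ is supported far from the cell. For $f_1$ we rescale, which commutes with $R$. We then use the boundedness of $R$ on $H^s$, the commutator estimate \eqref{A2}, and the bound $\|r^{-1}a(x+r\cdot)\|_{H^{s+1}(B_4)}\lesssim1$.

The function $f_2$ has bounded support, vanishes on $B(x,2r)$, and satisfies $|f_2(z)|\lesssim|z-x|^\alpha$. The kernel of $\pa^kR$ is $O(|z|^{-3-k})$, and $|a(z)|\le|z-x|$. Hence on $B(x,r)$ and for $k\ge0$,
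\[
|\pa^kRf_2|+|\pa^kR(f_2\pa_ba)|+|\pa^k\pa_bR(af_2)|\lesssim r^{-k}.
\]
Since $[a](x)\lesssim r$, both estimates follow.
\end{proof}

Let $Y_k$ be an orthonormal basis of spherical harmonics, ordered by degree, and let $R_k$ be the multiplier with symbol $Y_k(\xi/|\xi|)$. A smooth function on $\cO\times S^2$ can be written as $\sum_kc_k(U)Y_k$, where the $c_k$ decrease rapidly in $C^\infty_{\rm loc}(\cO)$. All our bounds for $R_k$ grow polynomially in $k$. So the sums over $k$ below converge, and we shall not comment on this again.

\section{Energy estimates}\label{s:energy}

\subsection{A linear estimate on moving cells}

\begin{lem}\label{linear}
Let $v$ be a Lipschitz vector field, and consider
\[
D_tV+B^a\pa_aV=G\quad\text{in }\{\rho_t>0\}.
\]
Assume that $S$ and $SB^a$ are symmetric, that $c_0^{-1}\le S\le c_0$, and that for $0\le t\le T$
\[
\|v\|_{L^\infty}+\|B/\rho_t\|_{L^\infty}+\|(\pa_xv,\pa_xB,\pa S)\|_{X_{\rho_t}}\le M .
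\]
Let $T$ be small in terms of $M$, $c_0$ and $L$, and let $[V]_{\rho_t}$, $[G]_{\rho_t}$ be bounded. If $r=\rho(x)>0$, then $t\mapsto V(t,\zeta_tx+r\,\cdot)$ is continuous in $H^s(B_1)$, and
\begin{equation}\label{cell}
[V(t)]_{\rho_t}(\zeta_tx)\le C_0[V(0)]_\rho^*(x)
+C\int_0^t\big([V(\tau)]^*_{\rho_\tau}+[G(\tau)]^*_{\rho_\tau}\big)(\zeta_\tau x)\,d\tau .
\end{equation}
If $\rho>0$ everywhere and $\|V(t)\|_{X_{\rho_t}}$ is bounded, then
\begin{equation}\label{lin}
\|V(t)\|_{X_{\rho_t}}\le C_0\|V(0)\|_{X_\rho}+C\int_0^t\|G(\tau)\|_{X_{\rho_\tau}}d\tau ,
\end{equation}
and likewise with $Y$ in place of $X$. The constant $C_0$ does not depend on $M$.
\end{lem}

\begin{proof}
For small $T$, the map $\zeta_t$ is $2$-bi-Lipschitz and moves points by at most one. So the $\rho_t$ are scales with a uniform $L$. Write $V^\natural(t,y)=V(t,\zeta_tx+ry)$. For $y\in B_4$,
\[
\pa_tV^\natural+\mathcal B^a\pa_{y^a}V^\natural=G^\natural,\qquad
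\mathcal B^a=r^{-1}\big(v^a-v^a(t,\zeta_tx)+B^a\big)^\natural .
\]
The matrices $\mathcal B^a$ are bounded, and $\pa_y\mathcal B^a=(\pa_xv^a+\pa_xB^a)^\natural$. So they are bounded in $H^{s+1}(B_4)$, independently of $r$. By Proposition \ref{basic}(b), $S^\natural$ is uniformly Lipschitz in $(t,y)$.

Take $\vartheta\in C_0^\infty(B_2)$ equal to one on $B_1$. Cut off $\mathcal B^a$ in $B_3\setminus B_2$, and interpolate between $S^\natural$ and $I$ in $B_4\setminus B_3$. By \eqref{A1}, $\Lambda^s(\vartheta V^\natural)$ solves a symmetrizable system on $\R^3$ with Lipschitz coefficients, whose right-hand side is bounded in $L^2$ by $C([V]^*+[G]^*)$. Friedrichs' lemma gives continuity in $L^2$ and the energy inequality, which is \eqref{cell}. Taking norms in $x$, and using Proposition \ref{basic}(a) and Gronwall's inequality, we obtain \eqref{lin}.
\end{proof}

\subsection{The a priori estimate}
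Set
\begin{multline}\label{N}
N(t)=\|\jb x^\delta(g-\eta)\|_{L^2}+\|\pa g\|_{H_{s,\delta+1}}+\|\pa_xW\|_{X_{\rho_t}}\\
+\|n\|_{Y_{\rho_t}}+\|w/\rho_t\|_{L^\infty}+\|n/\rho_t^\beta\|_{L^\infty}.
\end{multline}
The first two terms control $\|g-\eta\|_{H_{s+1,\delta}}$.

\begin{prop}\label{apriori}
Let $\rho>0$ be a scale, and let $\cK\subset\cO$ be compact. Let $(U,n)$ be a smooth solution of \eqref{F}, \eqref{C}, \eqref{E} with $U\in\cK$, $N(0)\le N_0$ and $N\le M$ on $[0,T]$. There are constants $C_0(N_0,\cK,L)$ and $T_0(M,N_0,\cK,L)>0$ such that $N(t)\le C_0$ for $t\le\min(T,T_0)$.
\end{prop}

The point is that the constants do not depend on $\inf\rho$.

\begin{proof}
Constants called $C$ may depend on $M$, and constants called $C_0$ may not. We decrease $T_0$ whenever necessary, so that $Ct\le1$. We write $X$ for $X_{\rho_t}$.

\medskip\noindent\emph{1. Lower order terms and the density.}
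By \eqref{poinc}, Proposition \ref{basic} and \eqref{F}, we have $[U]^*+\|\pa U\|_X\le C$, while $[U_0]^*\le C_0$. On a moving cell, $\pa_tU^\natural$ is bounded by $C$ in $H^s(B_4)$. Hence
\begin{equation}\label{low}
[U(t)]^*_{\rho_t}\le C_0 .
\end{equation}
Integration in time bounds the first term of $N$ by $C_0$. The last two terms are bounded by $C_0$ because $|D_tw|\le C|w|$, $|D_tn|\le C|n|$ and $D_t\rho_t=0$. Lemma \ref{linear}, applied to $D_tn=-n\pa_av^a$, gives $\|n\|_{Y_{\rho_t}}\le C_0$.

\medskip\noindent\emph{2. The metric.}
Fix $\chi\in C_0^\infty$ equal to one on a large ball, outside of which $\rho_t\simeq\jb x$. Then $Q$ and $(1-\chi)nf$ are bounded by $C$ in $H_{s,\delta+1}$. We have to remove the source $F=\chi nf(U)$.

For $\xi\in\R^3\setminus0$ the covector $(-v\cdot\xi,\xi)$ annihilates $u$, so it is spacelike. Therefore
\[
e(U,\xi)=\big(v^av^b-2\tg^{0a}v^b+\tg^{ab}\big)\xi_a\xi_b\ne0 .
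\]
Expand $|\xi|^2/e=\sum_kc_k(U)Y_k$. Put
\[
q_k=c_k(U)F,\qquad E_k=-\Lambda^{-2}R_k,\qquad S_{kab}=E_k\pa_a\pa_b,
\]
and define $\Theta=\Theta[F]$ by
\begin{equation}\label{Theta}
\Theta_0=-\sum_kE_k\pa_b(v^bq_k),\qquad \Theta_b=\sum_kE_k\pa_bq_k .
\end{equation}
The Fourier transform of $\sum_kS_{kab}\big((v^av^b-2\tg^{0a}v^b+\tg^{ab})q_k\big)$ equals
\[
\jb\xi^{-2}\int e^{-ix\cdot\xi}\sum_kc_k(U)Y_k(\xi/|\xi|)\,e(U,\xi)F\,dx=\jb\xi^{-2}|\xi|^2\hat F .
\]
Substituting $\pa_tq=\cD q-\pa_a(v^aq)$, we obtain the identities
\begin{equation}\label{MTheta}
\begin{split}
(\cM\Theta)_b&=\sum_kE_k\pa_b\cD q_k,\\
(\cM\Theta)_0&=F-\Lambda^{-2}F-\sum_kE_k\pa_b\cD(v^bq_k)\\
&\quad+\sum_k\Big([\tg^{ab},S_{kab}]q_k-2[\tg^{0a},S_{kab}](v^bq_k)\Big).
\end{split}
\end{equation}

Each of $F$, $q_k$, $v^bq_k$ has the form $q=\chi a(U)n$, and $\cD q=nD_t(\chi a(U))$. By Part 1 and Proposition \ref{embed},
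\[
\|q\|_{H^{s-1}}\le C_0,\qquad\|\cD q\|_{H^{s-1}}\le C .
\]
In particular $\|\Theta\|_{H^s}\le C_0$. Let $\chi_1\in C_0^\infty$ equal one near $\supp\chi$, and set
\begin{equation}\label{V}
V=\Psi-\chi_1\Theta .
\end{equation}
After multiplying \eqref{MTheta} by $\chi_1$, we may cut off $\tg$ in the commutators. By \eqref{A2} they are then bounded in $H^s$. Thus $\|\cM V\|_{H_{s,\delta+1}}\le C$. We apply Lemma \ref{linear} with the scale $\rho_*$ and the zero vector field. It gives $\|V\|_{H_{s,\delta+1}}\le C_0$, and hence $\|\pa g\|_{H_{s,\delta+1}}\le C_0$.

\medskip\noindent\emph{3. The fluid.}
Fix $c\in\{1,2,3\}$. Differentiating \eqref{F} gives
\begin{equation}\label{dW}
\|\cL\pa_cW-b^\mu\pa_\mu\pa_cg\|_X\le C .
\end{equation}
For $\xi\in\R^3\setminus0$, the monic polynomial $\xi_0\mapsto\tg^{\mu\nu}\xi_\mu\xi_\nu$ has two distinct real roots. By \eqref{nonres} there is a unique matrix function, affine in $\xi_0$, which agrees with $(\xi_0I+\xi_aA^a)^{-1}\xi_cb^\mu\xi_\mu$ at both roots. It is homogeneous of degree one. So we can write it as $m^\mu(U,\xi)\xi_\mu$, where the $m^\mu$ are smooth and homogeneous of degree zero in $\xi\in\R^3\setminus0$. Then
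\begin{equation}\label{symbol}
(\xi_0I+\xi_aA^a)\,m^\mu\xi_\mu-\xi_cb^\mu\xi_\mu=m^0\,\tg^{\mu\nu}\xi_\mu\xi_\nu .
\end{equation}
Indeed, both sides are quadratic in $\xi_0$, vanish at both roots, and have leading coefficient $m^0$.

Expand $m^\mu=\sum_km^\mu_k(U)Y_k$. Let $h_j=\psi_j(g-\eta)$, and let $\tilde\psi_j$ be dyadic cutoffs equal to one on $\supp\psi_j$. Define
\[
\Phi=\sum_km^\mu_k(U)\,\Xi_{k\mu},\qquad \Xi_{k\mu}=\sum_j\tilde\psi_jR_k\pa_\mu h_j .
\]
For a sequence of functions put $|\!|\!|f_j|\!|\!|^2=\sum_j2^{(2\delta+5)j}\|f_j(2^j\cdot)\|^2_{H^s}$. The operator $R_k$ is bounded in this norm, and the norm controls $\sum\tilde\psi_jf_j$ and $\sum(\pa_x\tilde\psi_j)f_j$ in $H_{s,\delta+1}$. Part 2 gives $|\!|\!|\pa h_j|\!|\!|\le C_0$. So $\Xi_{k\mu}$ is bounded in $H_{s,\delta+1}\subset X$, and \eqref{low} yields $\|\Phi\|_X\le C_0$.

In $\Phi$ all coefficients stand to the left of the multipliers. Hence \eqref{symbol} gives the exact formula
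\begin{equation}\label{LPhi}
\begin{split}
\cL\Phi-b^\mu\pa_\mu\pa_cg
={}&\sum_k(\cL m_k^\mu)\,\Xi_{k\mu}+\sum_{j,k}A^am^\mu_k(\pa_a\tilde\psi_j)R_k\pa_\mu h_j\\
&+\sum_{j,k}m^0_k\tilde\psi_j\Big([\tg^{\mu\nu},R_k]\pa_\mu\pa_\nu h_j+R_k\Box h_j\Big).
\end{split}
\end{equation}
The first two sums are bounded by $C$ in $X$. Since $\tg^{00}=1$, each commutator term contains a spatial derivative. After cutting off $\tg$ near $\supp\tilde\psi_j$ and rescaling by $2^j$, \eqref{A2} bounds these terms by $C|\!|\!|\pa h_j|\!|\!|$. Finally,
\[
\Box h_j=\psi_jF+\psi_j\big(Q+(1-\chi)nf\big)+[\Box,\psi_j](g-\eta).
\]
The last two terms are bounded by $C$ in $|\!|\!|\cdot|\!|\!|$. The first occurs for a bounded number of $j$, and $|\psi_jF|_{\rho_t}\le C$ because $|n|\le C\rho_t^\beta$. So Proposition \ref{sing} bounds $\tilde\psi_jR_k(\psi_jF)$ in $X$.

Together with \eqref{dW}, this shows that $\|\cL(\pa_cW-\Phi)\|_X\le C$. Lemma \ref{linear} applies with $B^a=w\tilde A^a$ and $S=\mathsf A^0$, because $|w|\le C\rho_t$. It gives $\|\pa_cW-\Phi\|_X\le C_0$, and hence $\|\pa_cW\|_X\le C_0$.
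\end{proof}

\section{The approximation process}\label{s:approx}

We prove Theorem \ref{main} in five steps: regularization of the data, smooth solutions, convergence, continuity in time, and uniqueness.

\medskip\noindent\textbf{Step 1.}
Let $n_0=J(U_0)\epsilon_0$. Then $n_0\in Y_\rho$ and $n_0\lesssim\rho^\beta$. For small $\lambda>0$ we modify $g_0-\eta$, $g_1$, $W_0$ and $n_0$ as follows. We multiply them by $\vartheta(\lambda x)$, where $\vartheta$ is a cutoff equal to one near $0$. We convolve them with a nonnegative mollifier $j_\lambda$ supported in $B_\lambda$. Finally we add $\lambda$ to $w_0$.

The new data are smooth and constant outside a compact set. Moreover $U_0^\lambda\to U_0$ uniformly, and $w_0^\lambda\ge\lambda$. We claim that $N(0)\le N_0$ for the scale $\rho^\lambda=\rho+\lambda$, with $N_0$ independent of $\lambda$.

The cutoff acts where $\rho\simeq\jb x$, and it is uniformly bounded on the spaces $H_{s,\delta}$. For the convolution we have
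\[
[j_\lambda*f]_{\rho^\lambda}(x)^2\lesssim
\begin{cases}[f]^*_\rho(x)^2&\text{if }\rho(x)\ge\lambda,\\[2pt]
\lambda^{-3}\int_{B(x,3\lambda)}|f|^2&\text{if }\rho(x)<\lambda .\end{cases}
\]
This gives the bounds in $X_{\rho^\lambda}$ and, on taking $\rho=\rho_*$, in $H_{s,\delta+1}$. Since $n_0=0$ where $\rho=0$, it also gives
\[
\int_{\rho<\lambda}\lambda^{2-2s}[j_\lambda*n_0]_{\rho^\lambda}^2
\lesssim\lambda^{2-2s}\int_{0<\rho<2\lambda}n_0^2\lesssim\|n_0\|_{Y_\rho}^2 .
\]
The bounds $w_0^\lambda\lesssim\rho^\lambda$ and $n_0^\lambda\lesssim(\rho^\lambda)^\beta$ are immediate. This proves the claim.

\medskip\noindent\textbf{Step 2.}
Write $n=mJ(U)w^\beta$ with a new unknown $m$. Where $w>0$ and \eqref{F} holds, \eqref{C} is equivalent to $D_tm=0$. The equations for $(g,\Psi,W,m)$ form a quasilinear symmetrizable hyperbolic system whose coefficients are smooth for $w>0$. Outside a compact set the data equal the constant solution $(\eta,0,(\lambda,0),0)$. The classical theory \cite[Ch.~2]{Maj} gives a smooth local solution which is constant for large $|x|$.

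This solution continues as long as $U$ stays in a compact subset of $\cO$ and $\pa U$ stays bounded. Indeed, in that case $w\ge\lambda e^{-Ct}$, and $m$ and $\pa m$ stay bounded. The usual $H^k$ estimates then close linearly. In the equation for $\Psi$ one uses Moser's inequality in the form
\[
\|[\pa_x^k,\tg]\pa_x\Psi\|_{L^2}\lesssim\|\pa_x\tg\|_{L^\infty}\|\Psi\|_{H^k}+\|\pa_x\tg\|_{H^k}\|\Psi\|_{L^\infty},
\]
and the fact that $\pa_x\tg$ is a smooth function of $(g,\Psi)$.

Let $\cK\subset\cO$ be a compact neighbourhood of the closure of the range of $U_0$. For the smooth solutions, $N(t)$ is finite and continuous. Apply Proposition \ref{apriori} with $M=2C_0$, and note that $|U(t)-U(0)|\le Ct$. A continuity argument gives solutions $(U^\lambda,n^\lambda)$ on an interval $[0,T]$ independent of $\lambda$, with $U^\lambda\in\cK$ and $N\le C_0$.

\medskip\noindent\textbf{Step 3.}
The $U^\lambda$ are uniformly Lipschitz. The $\pa g^\lambda$ are bounded in $L^\infty H^s_{\rm loc}$, and their time derivatives are bounded in $L^\infty L^2_{\rm loc}$. So along a subsequence $U^\lambda\to U$ and $\pa g^\lambda\to\pa g$ locally uniformly. By \eqref{C} we may also assume that $n^\lambda(t)\to n(t)$ weakly-$*$ in $L^\infty$ for every $t$. The limit solves \eqref{F}, \eqref{C} and \eqref{E}.

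Now $n$ and $J(U)w^\beta$ are bounded solutions of \eqref{C} with the same data, and $v$ is Lipschitz. Hence they agree, and $U$ solves the reduced system. The flows converge, so $\rho_t^\lambda\to\rho_t$ locally uniformly. Weak lower semicontinuity on each cell and Fatou's lemma give $N(t)\le C_0$ for the limit. Integrating $\pa_tW$ in time bounds $\|\jb x^\delta W\|_{L^2}$.

\medskip\noindent\textbf{Step 4.}
The identities \eqref{MTheta} and \eqref{LPhi} hold for the limit, the latter on $\{\rho_t>0\}$. The bounds of their right-hand sides hold as well. So \eqref{cell} applies to $n$, to $V$ (with the scale $\rho_*$) and to $\pa_cW-\Phi$. These functions are therefore continuous in time on each cell. Moreover, the right-hand side of \eqref{cell} at $t=T$ is a majorant, independent of $t$, in the relevant weighted $L^2$ space. It follows that $V\in C([0,T],H_{s,\delta+1})$ and that
\[
\sup_t\int_{0<\rho_t<2\lambda}\rho_t^{2-2s}[n(t)]_{\rho_t}^2\to0\qquad(\lambda\to0).
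\]

By Proposition \ref{embed}, each $q=\chi a(U)n$ is thus the sum of a part uniformly small in $H^{s-1}$ and a part bounded in $H^s$, with bounded supports. So $\{q(t)\}$ is relatively compact in $H^{s-1}$. Being continuous in $L^2$, $q$ is continuous in $H^{s-1}$. Hence $\Theta$ is continuous in $H^s$, and $\pa g$ is continuous in $H_{s,\delta+1}$.

Then $\Xi_{k\mu}$ is continuous in $H_{s,\delta+1}$. So $\Phi$ and $\pa_xW$ are continuous on each cell, and so is $\pa_tW$ by \eqref{F}. If $\rho$ has no zeros, then $\rho_t\simeq\rho_*$, and the majorant gives continuity of $\pa W$ in $H_{s,\delta+1}$.

\medskip\noindent\textbf{Step 5.}
Let $L^3_{ul}$ be the space of functions bounded in $L^3$ on unit balls. The solution just constructed satisfies
\begin{equation}\label{L3}
\pa^2g\in L^\infty_tL^3_{ul},\qquad \pa_x(D_tU)\in L^\infty_tL^3_{ul}.
\end{equation}
The first claim follows from $H^{s-1}\subset L^3$ and \eqref{E}. For the second, by \eqref{F} it suffices to consider $z=w\tilde A^a\pa_aW$. By \eqref{poinc} we have $[z]\lesssim\min(1,\rho_t)$. Thus $\int|\pa_x(\varphi_iz)|^3\lesssim\min(1,r_i)^3$, and we sum over $i$, using $z=\sum\varphi_iz$.

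Let $U'$ be any Lipschitz solution with the same data. Denote differences by a hat, $\hat U=U-U'$. It suffices to prove $\hat U=0$ on a short interval on which $D_t$, the material derivative of $U$, is uniformly timelike for $g'$. The argument can then be repeated. Put $\omega=\jb x^{-2}$ and
\[
\cE(t)=\|\omega(\hat U,\pa\hat g)(t)\|_{L^2}^2 .
\]
Since $|\cL\hat W|\lesssim|\hat U|+|\pa\hat g|$, the $L^2$ energy estimate gives $\|\omega\hat U(t)\|_{L^2}^2\lesssim\int_0^t\cE$.

Next, $\cD\hat n=-\pa_a(n'\hat v^a)$. So for Lipschitz $\varphi$ with enough decay,
\begin{equation}\label{dual}
\int\hat n\varphi\,dx\Big|_t=\int_0^t\!\!\int\big(\hat nD_t\varphi+n'\hat v^a\pa_a\varphi\big).
\end{equation}
Taking $\varphi$ constant along the flow, and arguing by density, we find
\begin{equation}\label{Hminus}
\Big|\int\hat n(t)\varphi\,dx\Big|\lesssim\|\omega^{-1}\varphi\|_{H^1}\int_0^t\cE^{1/2}.
\end{equation}

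The difference of the metrics solves $\Box'\hat g=\hat nf(U)+G$, where
\[
G=(\Box'-\Box)g+\hat Q+n'\hat f .
\]
By \eqref{L3} and $H^1\subset L^6$ we have $\|\omega G\|_{L^2}^2\lesssim\cE$. We use the energy identity with the timelike multiplier $\omega^2D_t\hat g$, which is justified by Friedrichs' lemma. It gives
\[
\|\omega\pa\hat g(t)\|_{L^2}^2\lesssim\int_0^t\cE+\Big|\int_0^t\!\!\int\hat n\,\omega^2f\cdot D_t\hat g\Big| .
\]
By \eqref{dual} with $\varphi=\omega^2f\cdot\hat g$, the last integral equals
\[
\int\hat n\varphi\,dx\Big|_t-\int_0^t\!\!\int\Big(n'\hat v^a\pa_a\varphi+\hat n\,D_t(\omega^2f)\cdot\hat g\Big).
\]
By \eqref{L3}, both $\omega^{-1}\varphi$ and $\omega^{-1}D_t(\omega^2f)\cdot\hat g$ are $O(\cE^{1/2})$ in $H^1$. So \eqref{Hminus} yields
\[
\cE(t)\lesssim\int_0^t\cE+\cE(t)^{1/2}\int_0^t\cE^{1/2}.
\]
Hence $\cE(t)\lesssim\int_0^t\cE$, and $\cE=0$. This proves Theorem \ref{main}.\qed

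\section{Densities outside $Y_\rho$}\label{s:rough}

If $[\epsilon_0]\lesssim\rho^\beta$ and $\beta>\frac12$, the additional integral in the norm of $Y_\rho$ is finite for $s$ close to $\frac32$. For $\gamma\ge5$ it may be infinite for every $s>\frac32$. To obtain Theorem \ref{char} for all $\gamma$, we therefore let the metric carry the singular part $\Theta$ defined in \eqref{Theta}.

\begin{prop}\label{rough}
Let $\gamma>1$ and $s=2$. Assume that $U_0$ takes values in a compact subset of $\cO$, that \eqref{H2} holds, and that $\epsilon_0\in X_\rho$ has compact support. In place of \eqref{H1} assume
\begin{equation}\label{compat}
\jb x^\delta(g_0-\eta)\in L^2,\qquad (g_1,\pa_xg_0)-\chi_1\Theta[n_0f(U_0)]\in H_{2,\delta+1},
\end{equation}
where $\chi_1\in C_0^\infty$ equals one on a large ball. Then the reduced system has a unique Lipschitz solution for a short time. It satisfies \eqref{L3}, and $\pa g$ is continuous.
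\end{prop}

\begin{proof}
We take $\chi=1$ near the support of $n$, so that $F=nf(U)$. In \eqref{N} we replace $Y_{\rho_t}$ by $X_{\rho_t}$, and $\pa g$ by the function $V$ of \eqref{V}. We first show that Proposition \ref{apriori} remains true. Below, $q$ stands for any function $a(U)n$, and $S$ for any of the operators $S_{kab}$. Membership in a space means that the norm is bounded by $C$.

\medskip\noindent\emph{1. First bounds.}
Since $q$ is bounded with bounded support, $\Theta\in H^1\cap W^{1,6}$. Hence $\pa_x\Psi\in L^6_{\rm loc}$, and $\pa_t\Psi\in L^6_{\rm loc}$ by \eqref{E}. In particular $[U]^*\le C$, so $|q|_{\rho_t}\le C$.

We have $S=R-R\Lambda^{-2}$ with a homogeneous multiplier $R$ of degree zero, and $R\Lambda^{-2}q\in H^2$. Proposition \ref{sing} therefore gives $\pa_x(\chi_1\Theta)\in X$. Thus $\Psi\in X$, and $|\psi_j\Psi|_{\rho_t}\le C$ for bounded $j$. At $t=0$ these bounds hold with $C_0$. So Part 1 of the proof of Proposition \ref{apriori} applies, with $X$ in place of $Y$. It then gives $|\chi_1\Theta|_{\rho_t}\le C_0$.

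\medskip\noindent\emph{2. Functions which are regular along the flow.}
Write $G\in\cT$ if $G,D_tG\in L^2$ and $\|G(0)\|_{L^2}\le C_0$. Then $\|G(t)\|_{L^2}\le C_0$ for small $t$. The initial bound will be automatic, because each bound at time $t$ depends only on $N(t)$. We need three facts.
\begin{enumerate}
\item[(i)] $S$ preserves $\cT$ and $L^3$.
\item[(ii)] If $a$ is bounded, $\pa a\in L^6$ and $G\in\cT\cap L^3$, then $aG\in\cT$.
\item[(iii)] If $a$ is Lipschitz with bounded support, $\pa^2a\in L^6$ and $G\in\cT\cap L^3$, then $\pa_c[a,S]G\in\cT$.
\end{enumerate}
For any multiplier $Z$ we have $[D_t,Z]=[v^b,Z\pa_b]+Z\circ(\pa_bv^b)$. With \eqref{A3} this gives (i). H\"older's inequality gives (ii). For (iii), put $Z=\pa_cS$. Then $\pa_c[a,S]G=(\pa_ca)SG+[a,Z]G$. The first term is covered by (i) and (ii), and
\[
D_t[a,Z]G=[D_ta,Z]G+[a,Z]\,\cD G+\big[a,[v^b,Z\pa_b]\big]G
\]
lies in $L^2$ by \eqref{A3} and \eqref{A4}.

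\medskip\noindent\emph{3. The metric.}
By \eqref{F} we can write
\[
\cD q=q'+q'',\qquad q'=na_1(U)\Psi,\qquad q''=nw\,a_2(U)\pa_xW .
\]
Here $q,q'\in\cT\cap L^\infty$. Also $q''\in H^1$ by Proposition \ref{embed}, because $[q'']\le C\rho_t$. From \eqref{MTheta} and \eqref{A3} we get $\cM V\in H^1_{\rm loc}$, so $\pa\pa_xV\in L^2_{\rm loc}$. Together with (i), this shows that $\pa_x\Psi$ is locally in $\cT$. By (ii), so is $\pa_xQ$.

Set $\Theta'=\sum_kE_kq_k'$ and $V'=V-(\chi_1\Theta',0)$. Then $\|\Theta'\|_{H^2}\le C_0$ and $\Theta'\in W^{2,6}$. We now inspect $\cM V'$ by means of \eqref{MTheta}. The terms containing $\pa_x\chi_1$ lie in $H^2$, since $\Theta$ and $\Theta'$ are smooth in $x$ away from $\supp n$. Up to such terms,
\[
(\cM V')_b=-\chi_1\sum_kE_k\pa_bq''_k\in H^2 .
\]
In $(\cM V')_0$ we substitute $\pa_t\Theta'=\sum_kE_k\big(\cD q'_k-\pa_b(v^bq_k')\big)$. Modulo $H_{2,\delta+1}$, this component is then a sum of compactly supported terms of the types
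\[
Q,\qquad E_k\pa_bq',\qquad \tg^{0a}E_k\pa_aq',\qquad[\tg,S]q,
\]
each multiplied by a fixed cutoff. By (i)--(iii), their spatial derivatives lie in $\cT+H^1$. Furthermore $(\pa_x\tg)\pa_xV'\in H_{1,\delta+2}$. Hence
\[
\cM\pa_cV'=(G_1,0)+G_2,\qquad G_1\in\cT,\quad G_2\in H_{1,\delta+2},
\]
where $G_1$ has bounded support.

We remove $G_1$ by a second use of \eqref{Theta}. We have $\|\Theta[G_1]\|_{H^1}\le C_0$. Let $\chi_2\in C_0^\infty$ equal one near $\supp G_1$. By \eqref{MTheta} and \eqref{A3},
\[
\cM\big(\pa_cV'-\chi_2\Theta[G_1]\big)\in H_{1,\delta+2}.
\]
The classical energy estimate in $H_{1,\delta+2}$ needs only a bound for $\jb x|\pa\tg|$. It gives $\|\pa_xV\|_{H_{1,\delta+2}}\le C_0$. Integrating $\pa_tV$ in time bounds $\|\jb x^{\delta+1}V\|_{L^2}$. Thus $\|V\|_{H_{2,\delta+1}}\le C_0$.

\medskip\noindent\emph{4. The fluid.}
For large $j$ we have $\Psi=V$ near $\supp\tilde\psi_j$, and the terms of $\Phi$ and \eqref{LPhi} are estimated as before. For the remaining $j$ we have $|\pa h_j|_{\rho_t}\le C_0$, $|\Box h_j|_{\rho_t}\le C$ and $\pa_x\tg\in X$. The two estimates of Proposition \ref{sing} then give the same bounds as before. This proves the a priori estimate.

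\medskip\noindent\emph{5. Approximation.}
We regularize the data as in Step 1 of Section \ref{s:approx}. We must check that $V^\lambda(0)$ is bounded in $H_{2,\delta+1}$. By \eqref{Theta} and \eqref{compat}, it suffices to bound
\[
j_\lambda*\big(a(U_0)n_0\big)-a(U_0^\lambda)\,j_\lambda*n_0
\]
in $H^1$. Up to a bounded term, its gradient at $x$ is
\[
\int\pa j_\lambda(x-y)\,n_0(y)\big(a(U_0(y))-a(U_0^\lambda(x))\big)dy .
\]
This is bounded, because the last factor is $O(\lambda)$. Steps 2, 3 and 5 of Section \ref{s:approx} now apply, with the local $L^6$ bound for $\pa^2g^\lambda$ in place of the $H^s$ bound for $\pa g^\lambda$.
\end{proof}

\section{Proofs of the remaining results}\label{s:proofs}

\begin{proof}[Proof of Corollary \ref{einstein}]
The argument is classical \cite{CB}. We check that it needs only \eqref{L3} and the continuity of $\pa g$. It therefore applies to the solutions of Proposition \ref{rough} as well.

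For a Lipschitz metric with $\pa^2g\in L^2_{\rm loc}$, the contracted Bianchi identity holds in distributions, as one sees by mollifying $g$. Also $\nabla_\mu T^{\mu\nu}=0$ by Section \ref{s:hyp}. So \eqref{ricci} and \eqref{redE} show that $\Box\Gamma^\lambda$ is a linear combination of the $\pa\Gamma$, with bounded coefficients. The function $\Gamma$ is bounded and continuous, and $\pa\Gamma$ is weakly continuous in time with values in $L^2(\jb x^{-4}dx)$. At $t=0$ we have $\Gamma=0$, and the constraints give $\pa_t\Gamma=0$. The weighted energy estimate yields $\Gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
We work near a point of $\Omega$ and for a short time. Let $\theta=\nabla_\mu u^\mu$ and
\[
\ell=\int_0^p\frac{dp}{\epsilon+p}=\frac\gamma{\gamma-1}\log(1+Kw^2)\simeq w^2 .
\]
Testing $\nabla_\mu T^{\mu\nu}=0$ with multiples of $u_\nu$ gives $u^\mu\pa_\mu\epsilon=-(\epsilon+p)\theta$ weakly. The flow is bi-Lipschitz, so $\epsilon$ is Lipschitz along flow lines, with $|D_t\epsilon|\lesssim\epsilon$. In particular the vacuum is transported by the flow.

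The chain rule along flow lines now turns $\nabla_\mu T^{\mu\nu}=0$ into $\nabla p=(\epsilon+p)(\sigma^2\theta u-\nabla_uu)$. Thus
\begin{equation}\label{ell}
\nabla\ell=\sigma^2\theta u-\nabla_uu
\end{equation}
on $\{\ell>0\}$. Since $\ell\ge0$ is continuous, it follows that $\ell$ is Lipschitz. By Definition \ref{dev}, \eqref{ell} also holds almost everywhere on $\{\ell=0\}$. Note that $|D_t\ell|\lesssim\ell$.

Raychaudhuri's identity
\[
\nabla_\mu(u^\nu\nabla_\nu u^\mu-\theta u^\mu)=\nabla_\mu u^\nu\nabla_\nu u^\mu-\theta^2+R_{\mu\nu}u^\mu u^\nu
\]
holds in distributions for Lipschitz $g$ and $u$, by mollification. Its right-hand side is bounded, by \eqref{EE}. By \eqref{ell}, $u^\nu\nabla_\nu u^\mu=-P^{\mu\nu}\pa_\nu\ell$. We test the identity with a compactly supported Lipschitz function $\varphi$ and expand in the coframe $dt$, $dx^a-v^adt$. This gives
\begin{equation}\label{weak}
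\Big|\iint\Pi^{ab}\pa_a\ell\,\pa_b\varphi\Big|\lesssim\iint\big(|\varphi|+|D_t\varphi|+\ell\,|\pa_x\varphi|\big),
\end{equation}
where $\Pi^{ab}=\sqrt{-\det g}\;g^{-1}(dx^a-v^adt,dx^b-v^bdt)$ is Lipschitz and positive definite.

Fix $x$, and put $\Pi_t=\Pi(t,\zeta_tx)$. Choose $0\le\chi\in C_0^\infty(0,T)$ and a radial $0\le\vartheta\in C_0^\infty(\R^3)$, both of integral one, with $\vartheta(0)>0$. Define
\[
m_x(r)=\iint\chi(t)\,\vartheta(y)\,\ell\big(t,\zeta_tx+r\Pi_t^{1/2}y\big)\,dy\,dt .
\]
By Newton's theorem there is $\psi\in C_0^\infty$ with $\Delta\psi(y)=\vartheta(y)-8\vartheta(2y)$. We insert in \eqref{weak} the function
\[
\varphi(t,z)=\chi(t)(\det\Pi_t)^{-1/2}\,r^{-1}\psi\big(r^{-1}\Pi_t^{-1/2}(z-\zeta_tx)\big).
\]
On its support we have $|D_t(z-\zeta_tx)|\lesssim r$ and $\ell\lesssim\ell(0,x)+r$. Moreover
\[
|\varphi|+|D_t\varphi|+r|\pa_z\varphi|+r^2|\pa_z^2\varphi|\lesssim r^{-1}.
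\]
So the right-hand side of \eqref{weak} is $O(r^2+r\ell(0,x))$. On the left we integrate by parts and replace $\Pi$ by $\Pi_t$, with an error of the same size. We obtain
\[
|m_x(r)-m_x(r/2)|\lesssim r^2+r\ell(0,x).
\]
Sum this over the radii $2^{-k}r$. Since $m_x(0)\simeq\ell(0,x)$, we get, for small $r$ and uniformly in $x$,
\[
m_x(r)+r^2\simeq\ell(0,x)+r^2 .
\]

Now let $r=|x-y|$ be small. Then $|\zeta_tx-\zeta_ty|\lesssim r$. As $\ell\ge0$ and $\vartheta(0)>0$, we have $m_x(r)\lesssim m_y(Cr)$ for a large constant $C$. Therefore $\ell(0,x)\lesssim\ell(0,y)+r^2$, which is \eqref{harnack}.
\end{proof}

For the last two proofs we need solutions of the constraints. Given a small, compactly supported, H\"older continuous $\tilde\epsilon\ge0$, put
\begin{equation}\label{data}
\begin{gathered}
\phi=1+\frac1{2|x|}*\tilde\epsilon,\qquad \epsilon_0=\phi^{-5}\tilde\epsilon,\qquad v_0=0,\\
g_0=-\phi^{-4}dt^2+\phi^4dx^2,\qquad g_1=0 .
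\end{gathered}
\end{equation}
Then $\phi\in C^2$, and the spatial scalar curvature is $-8\phi^{-5}\Delta\phi=16\pi\epsilon_0$. So the constraints hold. Since $\sqrt{-\det g_0}\,g_0^{ab}=\delta^{ab}$, we also have $\Gamma^\lambda=0$ at $t=0$. At infinity $\pa^k(\phi-1)=O(|x|^{-1-k})$.

\begin{proof}[Proof of Theorem \ref{char}]
Suppose that the development exists. By Theorem \ref{nec} and compactness, \eqref{harnack} holds for all $x,y\in\R^3$. So $w_0$ is comparable to the Lipschitz function $x\mapsto\inf_y(w_0(y)+|x-y|)$.

For the converse we may assume that $w_*$ is Lipschitz, with support in $B_{R-1}$. Take $s=2$, $\delta=-1$ and $\rho=c(w_*+(|x|-R)_+)$ with $c$ small. Let $\tilde w=c'\sum r_i\varphi_i$, where the sum is over those $i$ with $w_*(x_i)>0$, and $c'$ is small. Then $\tilde w$ is Lipschitz and comparable to $w_*$, and $|\pa^k\tilde w|\lesssim\rho^{1-k}$ where $\rho>0$.

Use \eqref{data} with $\tilde\epsilon=\tilde w^\beta$, so that $w_0=\phi^{-5/\beta}\tilde w$. Interior elliptic estimates on cells give $\rho|\pa^3\phi|\lesssim1$. Hence \eqref{H2} holds and $\epsilon_0\in X_\rho$.

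It remains to check \eqref{compat}. At $t=0$ we have $e(U,\xi)=-\phi^{-8}|\xi|^2$. So $\Theta_0=0$ and $\Theta_b=\Lambda^{-2}\pa_b(\phi^8F)$, where $F=n_0f(U_0)$. The functions $\epsilon_0w_0^2$ and $|\pa\phi|^2$ are Lipschitz. Modulo Lipschitz functions, \eqref{redE} gives
\begin{align*}
\phi^8F_{ab}&\equiv8\pi\epsilon_0\phi^8\delta_{ab}=-4\phi^3\Delta\phi\,\delta_{ab}\equiv-\Delta(g_0)_{ab},\\
\phi^8F_{00}&\equiv8\pi\epsilon_0=-4\phi^{-5}\Delta\phi\equiv-\Delta(g_0)_{00},
\end{align*}
and the mixed components vanish. Hence $\Lambda^2(\pa_bg_0-\Theta_b)\in L^2_{\rm loc}$, and $\pa_bg_0-\Theta_b\in H^2_{\rm loc}$. With the decay of $\phi-1$ this is \eqref{compat}. Proposition \ref{rough} and the proof of Corollary \ref{einstein} give the development. It is asymptotically flat because the weighted norms stay bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
(a) Glaeser's inequality \cite{Gl} states that $|\pa\epsilon_0|^2\le2\|\pa^2\epsilon_0\|_{L^\infty}\epsilon_0$. So $\sqrt{\epsilon_0}$ is Lipschitz, and so is $w_0=(\sqrt{\epsilon_0})^{\gamma-1}$. Let $\rho=c(\sqrt{\epsilon_0}+(|x|-R)_+)$, where $\supp\epsilon_0\subset B_{R-1}$ and $c$ is small.

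If $\epsilon_0(x)>0$, the function $\epsilon_0(x+\rho(x)\cdot)/\epsilon_0(x)$ is bounded in $C^4(B_1)$ and bounded away from zero, uniformly in $x$. Hence
\[
\|w_0(x+\rho(x)\cdot)\|_{C^4(B_1)}\lesssim\rho(x)^{\gamma-1}\lesssim\rho(x),\qquad[\epsilon_0](x)\lesssim\rho(x)^2 .
\]
For $s\le3$ this gives \eqref{H2} and \eqref{H3}; for $v_0$ we use Proposition \ref{basic}(c). If $s=3$, then $\pa_x\pa g$ is continuous by Sobolev's embedding, and $\pa_t^2g$ is continuous by \eqref{redE}.

(b) Use \eqref{data} with a small $0\le\tilde\epsilon\in C_0^\infty$ equal to $c|x|^2$ near the origin. Then $w_0\simeq|x|^{\gamma-1}$ there, which contradicts \eqref{harnack} with $y=0$. Near the origin the vacuum of any solution with Lipschitz $g,u$ and continuous $\epsilon$ is a single flow line. So the last condition of Definition \ref{dev} holds there automatically.
\end{proof}

\section{Appendix}

Let $s>\frac32$, and let $Z$ be a multiplier whose symbol satisfies $|z(\xi)|+|\xi||\pa z(\xi)|\le1$. Then
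\begin{align}
\|[\Lambda^s,a]\pa_xf\|_{L^2}&\lesssim\|a\|_{H^{s+1}}\|f\|_{H^s},\label{A1}\\
\|[Z,a]f\|_{H^s}&\lesssim\|a\|_{H^{s+1}}\|f\|_{H^{s-1}}.\label{A2}
\end{align}
To see this, note that $|z(\xi)-z(\xi')|\lesssim\jb{\xi-\xi'}/\jb{\xi'}$. This is trivial if $4\jb{\xi-\xi'}\ge\jb{\xi'}$, and it follows from the mean value theorem otherwise. Therefore
\[
|\jb\xi^s-\jb{\xi'}^s|\,|\xi'|+\jb\xi^s|z(\xi)-z(\xi')|\jb{\xi'}
\lesssim\jb{\xi-\xi'}\big(\jb{\xi-\xi'}^s+\jb{\xi'}^s\big).
\]
Both estimates now follow from Young's inequality and $\|\hat f\|_{L^1}\lesssim\|f\|_{H^s}$.

In Section \ref{s:rough} we also use the theorems of Calder\'on \cite{Ca} and of Coifman and Meyer \cite{CM}; see also \cite{MC}. Let $Z_1$ and $Z_2$ be multipliers whose symbols are smooth on the sphere and homogeneous of degree one and two. Then
\begin{align}
\|[a,Z_1]f\|_{L^2}&\lesssim\min\big(\|\pa_xa\|_{L^\infty}\|f\|_{L^2},\ \|\pa_xa\|_{L^6}\|f\|_{L^3}\big),\label{A3}\\
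\big\|[a,[b,Z_2]]f\big\|_{L^2}&\lesssim\|\pa_xa\|_{L^\infty}\|\pa_xb\|_{L^\infty}\|f\|_{L^2}.\label{A4}
\end{align}
The constants involve finitely many derivatives of the symbols. The operators $\pa_xS_{kab}$ and $\pa_x^2S_{kab}$ differ from such multipliers by operators bounded on $L^2$. So the estimates apply to them when $a$ and $b$ are bounded, with an additional term $C\|f\|_{L^2}$.

\begin{thebibliography}{99}

\bibitem{BK2} U.~Brauer and L.~Karp, \emph{Well-posedness of the Einstein--Euler system in asymptotically flat spacetimes: the constraint equations}, J. Differential Equations \textbf{251} (2011), 1428--1446.

\bibitem{BK} U.~Brauer and L.~Karp, \emph{Local existence of solutions of self gravitating relativistic perfect fluids}, Comm. Math. Phys. \textbf{325} (2014), 105--141; arXiv:1112.2405.

\bibitem{Ca} A.~P.~Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{53} (1965), 1092--1099.

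\bibitem{CB} Y.~Choquet-Bruhat, \emph{General Relativity and the Einstein Equations}, Oxford University Press, 2009.

\bibitem{CF} Y.~Choquet-Bruhat and H.~Friedrich, \emph{Motion of isolated bodies}, Classical Quantum Gravity \textbf{23} (2006), 5941--5949.

\bibitem{CM} R.~Coifman and Y.~Meyer, \emph{Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires}, Ann. Inst. Fourier \textbf{28} (1978), 177--202.

\bibitem{DIT} M.~M.~Disconzi, M.~Ifrim and D.~Tataru, \emph{The relativistic Euler equations with a physical vacuum boundary: Hadamard local well-posedness, rough solutions, and continuation criterion}, Arch. Ration. Mech. Anal. \textbf{245} (2022), 127--182.

\bibitem{Ga} P.~Gamblin, \emph{Solution r\'eguli\`ere \`a temps petit pour l'\'equation d'Euler--Poisson}, Comm. Partial Differential Equations \textbf{18} (1993), 731--745.

\bibitem{Gl} G.~Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier \textbf{13} (1963), 203--210.

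\bibitem{HKM} T.~J.~R.~Hughes, T.~Kato and J.~E.~Marsden, \emph{Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity}, Arch. Rational Mech. Anal. \textbf{63} (1977), 273--294.

\bibitem{IT} M.~Ifrim and D.~Tataru, \emph{The compressible Euler equations in a physical vacuum: a comprehensive Eulerian approach}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{41} (2024), 405--495.

\bibitem{JM} J.~Jang and N.~Masmoudi, \emph{Well-posedness of compressible Euler equations in a physical vacuum}, Comm. Pure Appl. Math. \textbf{68} (2015), 61--111; arXiv:1005.4441.

\bibitem{LU} P.~G.~LeFloch and S.~Ukai, \emph{A symmetrization of the relativistic Euler equations in several spatial variables}, Kinet. Relat. Models \textbf{2} (2009), 275--292.

\bibitem{LY} T.-P.~Liu and T.~Yang, \emph{Compressible Euler equations with vacuum}, J. Differential Equations \textbf{140} (1997), 223--237.

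\bibitem{Lo} G.~Loeper, \emph{Uniqueness of the solution to the Vlasov--Poisson system with bounded density}, J. Math. Pures Appl. \textbf{86} (2006), 68--79.

\bibitem{Maj} A.~Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{Mak} T.~Makino, \emph{On a local existence theorem for the evolution equation of gaseous stars}, in: Patterns and Waves, North-Holland, 1986, 459--479.

\bibitem{Mak2} T.~Makino, \emph{On spherically symmetric solutions of the Einstein--Euler equations}, arXiv:1410.1234.

\bibitem{MC} Y.~Meyer and R.~Coifman, \emph{Wavelets: Calder\'on--Zygmund and Multilinear Operators}, Cambridge University Press, 1997.

\bibitem{Ol} T.~A.~Oliynyk, \emph{The Newtonian limit for perfect fluids}, Comm. Math. Phys. \textbf{276} (2007), 131--188.

\bibitem{Re} A.~D.~Rendall, \emph{The initial value problem for a class of general relativistic fluid bodies}, J. Math. Phys. \textbf{33} (1992), 1047--1053.

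\bibitem{Se} D.~Serre, \emph{Expansion of a compressible gas in vacuum}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{10} (2015), 695--716.

\bibitem{Sh} J.~Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Ta} M.~E.~Taylor, \emph{Reflection of singularities of solutions to systems of differential equations}, Comm. Pure Appl. Math. \textbf{28} (1975), 457--478.

\bibitem{Tr} H.~Triebel, \emph{Spaces of Kudrjavcev type I, II}, J. Math. Anal. Appl. \textbf{56} (1976), 253--287.

\end{thebibliography}

\end{document}
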